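\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On Courant sharpness in Euclidean balls: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Helffer and M.~Persson Sundqvist (2016) found all cases of equality in
Courant's nodal theorem for the Neumann Laplacian in the disc, and for the
Dirichlet and Neumann Laplacians in balls of dimension $d\geq3$. The central
step of their proof twists a nodal partition and then deforms its domains one
after another.

We give a shorter proof, in which nothing is deformed. A count of lower
eigenvalues yields one inequality, valid in every dimension and for both
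boundary conditions, which reduces the problem to the ordering of a few low
eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\lambda_1<\lambda_2\leq\lambda_3\leq\cdots$ be the eigenvalues of
$-\Delta$ in the unit ball of $\mathbb R^d$, $d\geq2$, with either the
Dirichlet or the Neumann condition. For a real eigenfunction $\Psi$, we write
$\mu(\Psi)$ for the number of nodal domains, that is, of connected components
of $\{\Psi\neq0\}$. The \emph{label} of an eigenvalue $\lambda$ is the least
$n$ with $\lambda_n=\lambda$. By Courant's theorem, $\mu(\Psi)$ never exceeds
the label. One calls $\lambda_n$ \emph{Courant sharp} if it has an
eigenfunction with $\mu(\Psi)=n$, in which case $n$ is its label. The purpose
of this note is to give a simpler proof of the following two results of Helffer
and Persson Sundqvist~\cite{HPS}.

\begin{thm}\label{thm:disc}
Let $d=2$ and impose the Neumann condition. Then $\lambda_n$ is Courant sharp
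if and only if $n\in\{1,2,4\}$.
\end{thm}

\begin{thm}\label{thm:ball}
Let $d\geq3$ and impose the Dirichlet or the Neumann condition. Then
$\lambda_n$ is Courant sharp if and only if $n\in\{1,2\}$.
\end{thm}

Questions of this kind go back to Pleijel~\cite{Pl}. They were revived by
Helffer, Hoffmann-Ostenhof and Terracini~\cite{HHOT}, who related them to
spectral minimal partitions and settled the Dirichlet problem in the disc.
Both \cite{HHOT} and \cite{HPS} exclude most eigenvalues by a twisting
argument. In~\cite{HPS}, one rotates the inner part of the nodal partition,
merges two domains and cuts them again so as to lower their energy, and then
spreads the gain to all the other domains by repeated use of Hadamard's
formula.

Our main observation is that this construction can be dropped. The eigenvalues
increase with the angular and with the radial quantum number, so each one lies
above a whole rectangle of others. Counted with multiplicity, this rectangle is
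already too large in every case that the twist excludes. Part of this count
appears in \cite[Section~4]{HPS}, where it serves for an asymptotic estimate
only. What we add is the contribution of the lower eigenvalues with the
\emph{same} angular quantum number. For lattice point counts of the nodal
deficiency in rectangles and related domains, see \cite{BBF,BCM}.

In Section~\ref{sec:spectrum} we separate variables and check that every
eigenfunction is a product. For the Dirichlet condition this is Bourget's
hypothesis \cite[\S15.28]{Wa}. For the Neumann condition it is due to
Ashu~\cite{As} when $d=2$, and to \cite{HPS} in general. Like these authors, we
deduce it from Siegel's transcendence theorem by means of the Bessel
recurrences. A positivity argument lets us treat both conditions and all orders
together.

In Section~\ref{sec:Courant} we bound the nodal count of a spherical harmonic
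by Leydold's parity argument~\cite{Ley}, which was carried over to higher
dimensions in~\cite{HPS}. We arrange it so that even and odd degrees need not
be distinguished. We then prove the counting inequality,
Proposition~\ref{prop:count}, and conclude by comparing a few low eigenvalues.
No numerical values of Bessel zeros are needed.

\begin{remark}
Siegel's theorem is the one deep result that we share with \cite{HPS}, and we
do not remove it. It is used once, to exclude accidental multiplicities, and it
plays no part in the counting.
\end{remark}

\section{Spectrum of the Laplace operator in the ball}
\label{sec:spectrum}

We first collect the standard facts about separation of variables. Let
$\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell\geq0$,
which is the eigenspace of $-\Delta_{\mathbb S^{d-1}}$ for the eigenvalue
$\ell(\ell+d-2)$. Its dimension is (see \cite[\S22]{Shubin})
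\begin{equation}\label{eq:dim}
h_\ell=p_\ell-p_{\ell-2},\qquad\text{where }
p_j=\binom{j+d-1}{d-1}\text{ for }j\geq0,\quad p_{-1}=p_{-2}=0.
\end{equation}
In particular $h_0=1$, and $h_\ell\geq2$ for $\ell\geq1$.

On functions $f(r)Y(\omega)$ with $Y\in\mathcal H_\ell$, the operator $-\Delta$
acts as
\[
\mathcal L_\ell=-\frac{d^2}{dr^2}-\frac{d-1}{r}\frac{d}{dr}
+\frac{\ell(\ell+d-2)}{r^2}
\quad\text{in }L^2\bigl((0,1),r^{d-1}dr\bigr).
\]
Let $\lambda_{\ell,1}<\lambda_{\ell,2}<\cdots$ be the eigenvalues of
$\mathcal L_\ell$, with a superscript $D$ or $N$ when the boundary condition
matters. By Sturm's theorem, the eigenfunction $f_{\ell,m}$ belonging to
$\lambda_{\ell,m}$ has exactly $m-1$ zeros in $(0,1)$. The spectrum of the ball
is obtained by listing each $\lambda_{\ell,m}$ exactly $h_\ell$ times. When
$\ell$ increases by one, the potential in $\mathcal L_\ell$ increases by at
least $1$, and the form domain does not grow. Hence, by the min-max principle,
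\begin{equation}\label{eq:mono}
\lambda_{\ell,m}\ \text{is strictly increasing in $\ell$ and in $m$.}
\end{equation}

Following \cite{HPS}, we put $\Xi_\ell(r)=r^{1-d/2}J_{\ell+d/2-1}(r)$. For
$k>0$, the number $k^2$ is an eigenvalue of $\mathcal L_\ell$ exactly when
\begin{equation}\label{eq:bc}
\Xi_\ell(k)=0\quad\text{(Dirichlet)},\qquad
\Xi_\ell'(k)=0\quad\text{(Neumann)},
\end{equation}
and the eigenfunction is then $\Xi_\ell(kr)$. The only other eigenvalue is
$\lambda_{0,1}^N=0$. The recurrences for Bessel functions \cite[\S3.2]{Wa}
become
\begin{equation}\label{eq:rec}
\Xi_j'=\frac jr\,\Xi_j-\Xi_{j+1}\quad(j\geq0),\qquad
\Xi_{j+1}=\frac{2j+d-2}{r}\,\Xi_j-\Xi_{j-1}\quad(j\geq1).
\end{equation}

\begin{prop}\label{prop:product}
For either boundary condition, $\mathcal L_\ell$ and $\mathcal L_L$ have no
common eigenvalue when $\ell<L$. Consequently, every eigenfunction in the ball
has the form $f_{\ell,m}(r)Y(\omega)$ with $Y\in\mathcal H_\ell$.
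\end{prop}

We use the following classical result. See \cite{LM} for this formulation.

\begin{thm}[Siegel \cite{Sie}]\label{thm:Siegel}
If $\nu\geq0$ is rational and $k>0$ is algebraic, then $J_\nu(k)\neq0$ and
$J_\nu'(k)/J_\nu(k)$ is transcendental.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
A common eigenvalue is positive, because $L\geq1$. Write it as $k^2$ with
$k>0$, and put $a_j=k^j\Xi_j(k)$. By~\eqref{eq:rec},
\[
k^{j+1}\Xi_j'(k)=ja_j-a_{j+1},\qquad a_{j+1}=(2j+d-2)a_j-k^2a_{j-1}.
\]
Define polynomials $P_j(t)$, $j\geq\ell$, by
\[
P_{j+1}=(2j+d-2)P_j+tP_{j-1}\quad(j>\ell),
\]
starting from $(P_\ell,P_{\ell+1})=(0,1)$ for the Dirichlet condition, and from
$(1,\ell)$ for the Neumann condition. Condition~\eqref{eq:bc} for $\ell$ gives
$a_j=cP_j(-k^2)$ for all $j\geq\ell$. Here $c\neq0$, since $\Xi_\ell$ solves a
linear equation of second order and so has no double zero in $(0,\infty)$.
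Condition~\eqref{eq:bc} for $L$ now says that $-k^2$ is a root of
\[
P_L\quad\text{(Dirichlet)},\qquad
P_{L+1}-LP_L=(L+d-2)P_L+tP_{L-1}\quad\text{(Neumann)}.
\]
All coefficients in the recursion are non-negative integers, so nothing
cancels. In the first case $P_j\neq0$ for all $j>\ell$, and in the second no
two consecutive $P_j$ are zero. Thus $-k^2$ is a root of a non-zero integer
polynomial, and $k$ is algebraic. But with $\nu=\ell+d/2-1$,
condition~\eqref{eq:bc} reads $J_\nu(k)=0$ or $kJ_\nu'(k)=(d/2-1)J_\nu(k)$.
Both contradict Theorem~\ref{thm:Siegel}.
\end{proof}

\section{Courant sharpness}
\label{sec:Courant}

\subsection{Nodal domains on $\mathbb S^{d-1}$}

\begin{lemma}\label{lem:sphere}
If $\ell\geq1$ and $Y\in\mathcal H_\ell\setminus\{0\}$, then
$\mu(Y)\leq2p_{\ell-2}+2$.
\end{lemma}

\begin{proof}
Since $Y(-\omega)=(-1)^\ell Y(\omega)$, the antipodal map permutes the nodal
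domains $D$ of $Y$. It is enough to show that there are at most $p_{\ell-2}+1$
distinct sets $G=D\cup(-D)$. These sets are pairwise disjoint. Each function
$Y\mathbf 1_G$ is Lipschitz and has the parity of $Y$. Testing the eigenvalue
equation against it gives $\int_G|\nabla Y|^2=\ell(\ell+d-2)\int_GY^2$. So
every linear combination $w$ of these functions satisfies
\begin{equation}\label{eq:energy}
\int_{\mathbb S^{d-1}}|\nabla w|^2=\ell(\ell+d-2)\int_{\mathbb S^{d-1}}w^2 .
\end{equation}
By parity, $w$ is orthogonal to
$\mathcal H_{\ell-1}\oplus\mathcal H_{\ell-3}\oplus\cdots$. By~\eqref{eq:dim},
orthogonality to $\mathcal H_{\ell-2}\oplus\mathcal H_{\ell-4}\oplus\cdots$
amounts to $p_{\ell-2}$ linear conditions. If there were more than
$p_{\ell-2}+1$ sets $G$, we could meet these conditions with some $w\neq0$ that
vanishes on one of the sets. Then \eqref{eq:energy} would force
$w\in\mathcal H_\ell$. This is impossible, since a non-zero spherical harmonic
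is analytic and cannot vanish on a non-empty open set.
\end{proof}

\subsection{Counting lower eigenvalues}

\begin{prop}\label{prop:count}
Let $d\geq2$ and $\ell\geq1$, and impose either boundary condition. If $n$ is
the label of $\lambda_{\ell,m}$ and $\Psi$ is a corresponding eigenfunction,
then
\begin{equation}\label{eq:main}
n-\mu(\Psi)\geq(m-1)(h_\ell-1)+m\biggl[\binom{\ell+d-3}{d-2}-1\biggr].
\end{equation}
In particular, if $\lambda_{\ell,m}$ is Courant sharp, then $m=1$, and either
$\ell=1$ or $d=2$.
\end{prop}

\begin{proof}
By~\eqref{eq:mono}, we have $\lambda_{j,i}<\lambda_{\ell,m}$ whenever
$j\leq\ell$, $i\leq m$ and $(j,i)\neq(\ell,m)$. Since
$h_0+\dots+h_{\ell-1}=p_{\ell-1}+p_{\ell-2}$, this gives
\[
n\geq1+m(p_{\ell-1}+p_{\ell-2})+(m-1)h_\ell .
\]
By Proposition~\ref{prop:product}, $\Psi=f_{\ell,m}Y$ with
$Y\in\mathcal H_\ell$. Its nodal domains are the products of one of $m$ radial
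intervals with a nodal domain of $Y$. Hence, by Lemma~\ref{lem:sphere},
\[
\mu(\Psi)\leq m(2p_{\ell-2}+2).
\]
Subtracting, and using $p_{\ell-1}-p_{\ell-2}=\binom{\ell+d-3}{d-2}$, we
obtain~\eqref{eq:main}. Both terms on its right-hand side are non-negative. The
first vanishes only if $m=1$, and the second only if $\ell=1$ or $d=2$.
\end{proof}

\subsection{Remaining eigenvalues, the radial case}

\begin{lemma}\label{lem:radial}
For every $d\geq2$,
\[
\lambda_{1,1}^N<\lambda_{0,2}^N=\lambda_{1,1}^D<\lambda_{0,2}^D .
\]
\end{lemma}

\begin{proof}
Let $z$ be the first positive zero of $\Xi_1=-\Xi_0'$. Both middle terms equal
$z^2$. Since $\Xi_1(0)=0$, Rolle's theorem gives a zero of $\Xi_1'$ in $(0,z)$,
which proves the first inequality. It also gives a zero of $\Xi_0'$ between the
first two positive zeros of $\Xi_0$, which proves the second.
\end{proof}

So $\lambda_{1,1}<\lambda_{0,2}$ for both boundary conditions. For $m\geq2$,
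the eigenvalue $\lambda_{0,m}$ therefore exceeds $\lambda_{1,1}$ as well as
$\lambda_{0,1},\dots,\lambda_{0,m-1}$, and its label is greater than $m$. Its
eigenfunctions are radial and have $m$ nodal domains. Thus, as in \cite{HPS},
\begin{equation}\label{eq:radial}
\lambda_{0,m}\ \text{is not Courant sharp for }m\geq2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
For $d\geq3$, Proposition~\ref{prop:count} and \eqref{eq:radial} leave only
$\lambda_{0,1}$ and $\lambda_{1,1}$. By \eqref{eq:mono} and
Lemma~\ref{lem:radial}, their labels are $1$ and $2$. Their eigenfunctions have
one and two nodal domains, respectively.
\end{proof}

\subsection{Remaining eigenvalues, the disc}

\begin{lemma}\label{lem:disc}
For $d=2$, we have $\lambda_{2,1}^N<\lambda_{0,2}^N\leq15<\lambda_{3,1}^N$.
\end{lemma}

\begin{proof}
Here $\Xi_\ell=J_\ell$, and $\lambda_{0,2}^N=\lambda_{1,1}^D=z^2$, where $z$ is
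the first positive zero of $J_1$. The identity $(r^2J_2)'=r^2J_1$ shows that
$J_2(z)>0$ and $J_2'(z)=-2J_2(z)/z<0$. As $J_2(0)=0$, the function $J_2$ has a
local maximum in $(0,z)$. This proves the first inequality.

The second follows by taking $r(1-r)$ as a trial function for
$\lambda_{1,1}^D$:
\[
\lambda_{1,1}^D\leq
\frac{\int_0^1\bigl[(1-2r)^2+(1-r)^2\bigr]\,r\,dr}{\int_0^1r^2(1-r)^2\,r\,dr}
=\frac{1/4}{1/60}=15 .
\]

For the third we use Barta's device~\cite{Ba}. The function
$g(r)=r^3e^{-3r^2/2}$ satisfies $g'(1)=0$ and
$\mathcal L_3g=(24-9r^2)g>15g$ on $(0,1)$. Take the Neumann eigenfunction
$f=f_{3,1}$ positive on $(0,1)$. Integration by parts gives
\[
\lambda_{3,1}^N\int_0^1fg\,r\,dr=\int_0^1f\,(\mathcal L_3g)\,r\,dr
>15\int_0^1fg\,r\,dr .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
The first eigenvalue $\lambda_{0,1}$ is Courant sharp. By
Proposition~\ref{prop:count} and \eqref{eq:radial}, the only other candidates
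are the $\lambda_{\ell,1}$ with $\ell\geq1$. Their eigenfunctions are the
multiples of $f_{\ell,1}(r)\cos(\ell\theta-\theta_0)$, and have $2\ell$ nodal
domains. The smaller eigenvalues $\lambda_{0,1},\dots,\lambda_{\ell-1,1}$
already have total multiplicity $2\ell-1$. Hence $\lambda_{\ell,1}$ is Courant
sharp if and only if no other eigenvalue lies below it. By \eqref{eq:mono} this
means that $\lambda_{\ell,1}\leq\lambda_{0,2}$. By Lemma~\ref{lem:disc} this
holds exactly for $\ell=1$ and $\ell=2$, and the labels are then $2$ and $4$.
\end{proof}

\end{document}
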